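\documentclass[prl,twocolumn,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{bm}
\def\vec#1{\boldsymbol{#1}}

\begin{document}
\title{Potential-independent binding of double heavy tri-hadron states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the $D_{s0}^*(2317)$ and $D_{s1}(2460)$ are $DK$ and $D^*K$ molecules, a second
charmed meson may attach to them. So far this has been studied numerically, for
particular potentials and cutoffs. We prove it for the whole class of attractive local
isoscalar potentials, of any shape and range. The proof uses nonrelativistic kinematics
and needs no Born-Oppenheimer approximation. The three-body binding energy is at least
$1.12$, $1.11$ and $1.30$ times the two-body one for the $DD^*K$, $DDK$ and
$BB^*\bar K$ systems, respectively. For large heavy-to-light mass ratio the factor
tends to $3/2$, which is the best possible value. With the measured two-body masses and
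a common shape of the $DK$ and $D^*K$ potentials, there is an $I(J^P)=\frac12(1^-)$
$DD^*K$ state below $4321.4~\mathrm{MeV}$, at least $5~\mathrm{MeV}$ under the lowest
breakup threshold. We also bound the effect of a direct repulsion between the heavy
mesons.
\end{abstract}
\maketitle

The force that binds the deuteron also binds the triton. For hadronic molecules,
reviewed in Ref.~\cite{Guo}, it is natural to ask whether two-body binding leads to
three-body binding in the same way. A kaon and two heavy mesons provide a good test,
since the $D_{s0}^*(2317)$ and $D_{s1}(2460)$ both lie about $45~\mathrm{MeV}$ below
their $D^{(*)}K$ thresholds. The answer is not automatic. A kaon that forms an isosinglet
with one heavy meson has only a probability $1/4$ of forming one with the other.

Ma, Wang and Mei{\ss}ner~\cite{MWM} predicted $DD^*K$ and $BB^*\bar K$ bound states
from one-pion exchange in the Born-Oppenheimer (BO) approximation. Their charmed state
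has a separation energy of $8.29^{+4.32}_{-3.66}~\mathrm{MeV}$. The long-range kaon
exchange between a heavy meson and a $D_{sJ}$ was identified as a binding mechanism in
Ref.~\cite{Sanchez}. These systems and their partners have since been studied with
Faddeev equations~\cite{Valderrama,Martinez}, the Gaussian expansion
method~\cite{Wu,Pan,Xie}, lattice effective field theory~\cite{Zhang} and the
fixed-center approximation~\cite{Jia}. Each of these calculations adopts a specific
interaction and regulator, and the outcome can depend strongly on this choice. In the
recent study of Ref.~\cite{Asokan}, without a three-body force, the lowest pole moves
from $2$ to $93~\mathrm{MeV}$ below threshold as the cutoff goes from $1.00$ to
$1.75~\mathrm{GeV}$. Rigorous results exist in other settings. Hall-Post
inequalities~\cite{HallPost} limit the binding energy from above, Ref.~\cite{Bruch}
compares the two- and three-body energies of identical bosons, and Ref.~\cite{Becker}
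proves binding for zero-range fermions. To our knowledge, no potential-independent
proof of binding is available for the systems considered here.

In this letter, we give such a proof, together with an explicit minimum for the binding
energy. We use a trial state whose energy depends on the potential only through one
function, and only linearly. For an attractive potential both this function and its
Fourier transform are non-negative. The proof then has two steps. We first estimate the
kaon-exchange term in momentum space, and then compare it with the direct term in
coordinate space.

Let $\vec r_i$, $i=1,2$, be the position of the kaon, of mass $m$, relative to the heavy
meson of mass $M_i$. At leading chiral order the elastic $D^{(*)}K$ interaction is
attractive for isospin $0$ and vanishes for isospin $1$. As in Ref.~\cite{Wu}, we
describe it by local potentials, so that in the center-of-mass frame
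\begin{equation}
H=\sum_{i=1}^2\Big[\frac{\vec p_i^2}{2\mu_i}-w_i(r_i)P_i\Big]
+\frac{\vec p_1\cdot\vec p_2}{m}. \label{eq:H}
\end{equation}
Here $\mu_i=mM_i/(m+M_i)$, and $P_i$ projects the $i$th pair onto isospin $0$. We assume
only that $w_i\ge0$ and that $w_i$ is integrable and square integrable. This includes
Gaussian, Yukawa and square wells of every range, as well as non-monotonic potentials.
The $D^*$ spin is a spectator. For total isospin $\frac12$ one has
$P_i=|e_i\rangle\langle e_i|$ with
\begin{equation*}
e_1=\frac{|{\uparrow\uparrow\downarrow}\rangle-|{\downarrow\uparrow\uparrow}\rangle}{\sqrt2},
\quad
e_2=\frac{|{\uparrow\uparrow\downarrow}\rangle-|{\uparrow\downarrow\uparrow}\rangle}{\sqrt2},
\end{equation*}
where the kaon is listed last. Thus $\langle e_1|e_2\rangle=\frac12$.

Define the averages $w=(w_1+w_2)/2$ and $1/\mu=(1/\mu_1+1/\mu_2)/2$. Suppose that
$\vec p^2/2\mu-w$ has a bound ground state, with energy $-E_B$. The masses enter through
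$b=1-\mu/m$, which equals $m/(M+m)$ for $M_1=M_2=M$. Let $-E_T$ be the bottom of the
spectrum of $H$ at zero orbital angular momentum. We will prove, for all such potentials,
\begin{equation}
E_T\ge(1+\epsilon)E_B,\quad
\epsilon=\begin{cases}
0.30, & b\le0.086,\\
0.12, & b\le0.204,\\
0.11, & b\le0.210,\\
0.03, & b\le0.250.
\end{cases} \label{eq:main}
\end{equation}
The first three lines cover $BB^*\bar K$, $DD^*K$ and $DDK$, in order. The last one
covers every mass ratio $M/m\ge3$.

Our trial state will be symmetric under $\vec r_1\leftrightarrow\vec r_2$,
$e_1\leftrightarrow e_2$. It is therefore allowed for identical heavy mesons, and in its
energy we may replace $\mu_i$ and $w_i$ by $\mu$ and $w$. Choose units with $2\mu=E_B=1$,
and put $\vec k=\vec p_1+\vec p_2$, $\vec q=\vec p_2$, $Z=k^2+1$ and $E=1+\epsilon$.
The kinetic energy becomes
\begin{equation}
T=k^2+2b\,\vec q\cdot(\vec q-\vec k)=(\vec k-b\vec q)^2+b(2-b)q^2. \label{eq:T}
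\end{equation}
Let $\psi>0$ be the normalized two-body ground state and $\sigma=w\psi\ge0$. A hat
denotes the Fourier transform, and $\int_k=\int d^3k/(2\pi)^3$. The two-body equation
reads $\hat\psi=\hat\sigma/Z$. We introduce
\begin{equation}
\nu(\vec s)=\int d^3r\,\sigma(\vec r+\vec s)\sigma(\vec r)\ge0,\quad
\hat\nu=|\hat\sigma|^2\ge0. \label{eq:nu}
\end{equation}
Since $\psi$ is bounded, $\nu$ and $\hat\nu$ are both integrable.

With $\vec R=\vec r_1-\vec r_2$ and $Y(R)=e^{-R}/(4\pi R)$, the trial state is
\begin{equation}
\begin{split}
\Psi&=(T+E)^{-1}\Sigma,\\
\Sigma&=F(R)\,[\sigma(r_1)e_1+\sigma(r_2)e_2],\quad F=\sqrt Y .
\end{split} \label{eq:trial}
\end{equation}
It has zero orbital angular momentum, and $\int d^3R\,F^2=1$. The kaon is shared by the
two heavy mesons, as in Ref.~\cite{MWM}, but their recoil is kept exactly in the
propagator. Put $u_i=\langle e_i|\Psi\rangle$. As in the Birman-Schwinger
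principle~\cite{RS}, we use $w(u_i-\psi F)^2\ge0$, that is
$wu_i^2\ge2\sigma Fu_i-\sigma\psi F^2$. Integrating and summing over $i$ gives
\begin{equation*}
\langle\Psi|H+E|\Psi\rangle\le2\int d^3r\,\sigma\psi
-\langle\Sigma|(T+E)^{-1}|\Sigma\rangle .
\end{equation*}
The Fourier transform of $\Sigma$ is
$\hat\sigma(k)[\hat F(q)e_1+\hat F(|\vec k-\vec q|)e_2]$. Hence
\begin{equation}
\langle\Psi|H+E|\Psi\rangle\le-2\int_k\hat\nu\,
\Big[{\cal A}+\frac{\cal X}{2}-\frac1Z\Big], \label{eq:energy}
\end{equation}
with the direct and exchange terms
\begin{equation*}
{\cal A}(k)=\int_q\frac{\hat F(q)^2}{T+E},\quad
{\cal X}(k)=\int_q\frac{\hat F(q)\hat F(|\vec k-\vec q|)}{T+E}.
\end{equation*}
The square bracket does not depend on the potential. Equation~\eqref{eq:main} follows
from the variational principle once we show that
\begin{equation}
\int_k\hat\nu\,\Big[{\cal A}+\frac{\cal X}{2}-\frac1Z\Big]\ge0
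\quad\text{for all }\nu\ge0,\ \hat\nu\ge0. \label{eq:key}
\end{equation}
Using both positivity conditions together is a device known from linear programming
bounds for sphere packings~\cite{CE}. The choice $F^2=Y$ comes from the static limit. At
$b=0$ one has ${\cal A}=1/(Z+\epsilon)$ and ${\cal X}={\cal A}/Z$, so the bracket
vanishes identically for $\epsilon=\frac12$.

We start with the exchange term. Write $F$ as a positive superposition of exponentials,
\begin{equation*}
F(R)=\frac1{2\pi}\int_0^\infty\frac{d\xi}{\sqrt\xi}\,f_\gamma(R),\quad
f_\gamma=e^{-\gamma R},\quad\gamma=\tfrac12+\xi .
\end{equation*}
For a pair $\gamma,\gamma'$ with sum $\beta$, the weight
$\hat f_\gamma(q)\hat f_{\gamma'}(|\vec k-\vec q|)$ is positive. Its integral over
$\vec q$ is $8\pi\beta/(k^2+\beta^2)^2$, the transform of $f_\gamma f_{\gamma'}$. The
mean of $\vec q\cdot(\vec q-\vec k)$ with this weight is exactly $\gamma\gamma'$, because
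$\nabla f_\gamma\cdot\nabla f_{\gamma'}=\gamma\gamma'f_\gamma f_{\gamma'}$.

Now put $\xi=(\beta-1)t$ and $\xi'=(\beta-1)(1-t)$. The measure
$d\xi\,d\xi'/\sqrt{\xi\xi'}$ becomes $d\beta\,dt/\sqrt{t(1-t)}$. The $t$ integral has
total weight $\pi$, and the mean of $t(1-t)$ is $\frac18$. At fixed $\beta$ the mean of
$\gamma\gamma'$ is therefore
\begin{equation*}
\frac14+\frac{\beta-1}2+\frac{(\beta-1)^2}8=\frac{\beta^2+2\beta-1}{8}
\le\frac{\beta^2}6+\frac14 ,
\end{equation*}
where the last step is $(\beta-3)^2\ge0$. Jensen's inequality for $1/(T+E)$, applied in
$(\vec q,t)$ at fixed $\beta$, yields
\begin{align}
{\cal X}&\ge\int_1^\infty\frac{2\beta\,d\beta}
{(k^2+\beta^2)^2\,(k^2+E+b/2+b\beta^2/3)}\nonumber\\
&=\frac1Z\int_0^\infty\frac{d\eta}{(1+\eta)^2\,[Z(1+\rho\eta)+\epsilon+5b/6]}.
\label{eq:X1}
\end{align}
Here $\beta^2=1+Z\eta$ and $\rho=b/3$. The integrals
$C_j=\int_0^\infty d\eta\,(1+\eta)^{-2}(1+\rho\eta)^{-j}$ are
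\begin{equation*}
C_1=\frac1{1-\rho}+\frac{\rho\ln\rho}{(1-\rho)^2},\quad
C_2=\frac{1+\rho}{(1-\rho)^2}+\frac{2\rho\ln\rho}{(1-\rho)^3}.
\end{equation*}
A second use of Jensen's inequality, with the weight $(1+\eta)^{-2}(1+\rho\eta)^{-1}$,
gives
\begin{equation*}
{\cal X}\ge\frac{C_1}{Z(Z+\delta)},\quad
\delta=\Big(\epsilon+\frac{5b}6\Big)\frac{C_2}{C_1}.
\end{equation*}
The right-hand side is the transform of a difference of two Yukawa functions. As
$\hat\nu\ge0$, we obtain
\begin{equation}
\frac12\int_k\hat\nu\,{\cal X}\ge\int d^3s\,\nu\,Y(s)\,\frac xy\,(1-e^{-ys}),
\label{eq:X2}
\end{equation}
where
\begin{equation}
y=\sqrt{1+\delta}-1,\qquad x=\frac{C_1}{2(2+y)} . \label{eq:xy}
\end{equation}

In the next step we turn to the direct term. The second form of $T$ in
Eq.~\eqref{eq:T} gives
\begin{equation}
\int_k\hat\nu\,{\cal A}=\int d^3s\,\nu\,Y(s)\,
\big\langle e^{-(g-1)s}j_0(bqs)\big\rangle , \label{eq:A}
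\end{equation}
with $g=\sqrt{E+b(2-b)q^2}$ and $j_0(z)=\sin z/z$. The average is taken with the
probability density $\hat F^2/(2\pi)^3$. For $q=\frac12\tan\theta$ one finds
$q\hat F=\pi(q^2+\frac14)^{-3/4}\sin\frac{3\theta}2$, so the distribution is
$\cos\theta\,(1-\cos3\theta)\,d\theta$ on $[0,\frac\pi2]$. With $n=b(2-b)/(4E)$,
\begin{equation}
\frac{\langle g\rangle}{\sqrt E}={\cal E}+\frac{n}{2(1-n)}
\Big[\frac{\arccos\sqrt n}{\sqrt{1-n}}-\sqrt n\Big], \label{eq:g}
\end{equation}
where ${\cal E}=\int_0^{\pi/2}d\theta\,(\cos^2\theta+n\sin^2\theta)^{1/2}$ is a complete
elliptic integral.\footnote{With $L=\ln(4/\sqrt n)$, the standard expansion
${\cal E}=1+\frac n2(L-\frac12)+\frac{3n^2}{16}(L-\frac{13}{12})
+\frac{15n^3}{128}(L-\frac65)+\dots$ is accurate to $2\times10^{-5}$ for the values of
$n$ used here.}

Since $\nu\ge0$, Eqs.~\eqref{eq:X2} and \eqref{eq:A} reduce Eq.~\eqref{eq:key} to an
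inequality in one variable,
\begin{equation}
1-\big\langle e^{-(g-1)s}j_0(bqs)\big\rangle\le\frac xy\,(1-e^{-ys}),\quad s>0.
\label{eq:one}
\end{equation}
Put $\zeta=b/(2-b)$ and $\omega=\zeta[(1+x)^2-E]/6$. We claim that Eq.~\eqref{eq:one}
holds under the three conditions
\begin{subequations}\label{eq:cond}
\begin{align}
\langle g\rangle-1&\le x, \label{eq:c1}\\
\omega&\le x(x-y)/2, \label{eq:c2}\\
N\equiv\frac xy\big(1-e^{-y/\sqrt\omega}\big)&\ge
1+\tfrac14e^{-(\sqrt E-1)/\sqrt\omega}. \label{eq:c3}
\end{align}
\end{subequations}
For $s\ge1/\sqrt\omega$ the claim follows directly from Eq.~\eqref{eq:c3}, because
$j_0\ge-\frac14$ and $g\ge\sqrt E$.

For $s<1/\sqrt\omega$ we use $j_0(z)\ge1-z^2/6$ and $b^2q^2=\zeta(g^2-E)$. With
$c=\zeta s^2/6$, the quantity averaged in Eq.~\eqref{eq:one} is at least
\begin{equation*}
\phi(g)=e^{-(g-1)s}\,[1-c(g^2-E)] .
\end{equation*}
Let $h(g)=s[1-c(g^2-E)]+2cg$. Then
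\begin{equation*}
\phi'=-e^{-(g-1)s}h,\quad\phi''=e^{-(g-1)s}[sh+2c(sg-1)].
\end{equation*}
The concave quadratic $h$ is positive at $g=\sqrt E$ and has a single zero $g_*$ above
this point, where $\phi$ takes its minimum. On $[\sqrt E,g_*]$ the function $\phi$ is
convex. This is clear for $sg\ge1$. For $sg<1$ the square bracket in $\phi''$ is at least
$s^2(1-\zeta/6)-\zeta s^2/3>0$. Therefore $\phi(\min\{g,g_*\})$ is convex and
non-increasing, and it never exceeds $\phi(g)$. Moreover $1+x<g_*$, since
$\omega s^2<1$. Jensen's inequality and Eq.~\eqref{eq:c1} now give
\begin{equation*}
\langle\phi\rangle\ge\phi(1+x)=e^{-xs}(1-\omega s^2).
\end{equation*}
It remains to compare $1-e^{-xs}(1-\omega s^2)$ with the right-hand side of
Eq.~\eqref{eq:one}. Both vanish at $s=0$, and their derivatives obey
\begin{equation*}
e^{-xs}(x+2\omega s-\omega xs^2)\le x\,e^{-(x-2\omega/x)s}\le x\,e^{-ys}
\end{equation*}
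by Eq.~\eqref{eq:c2}. This proves the claim.

Table~\ref{tab} shows that the three conditions are met for the four pairs
$(b,\epsilon)$ in Eq.~\eqref{eq:main}. The constants of each row also serve for any
smaller $b$, because the first integral in Eq.~\eqref{eq:X1} decreases with $b$, while
$\langle g\rangle$ and $\zeta$ increase. This completes the proof of
Eqs.~\eqref{eq:key} and \eqref{eq:main}.

\begin{table*}
\caption{Check of the conditions \eqref{eq:cond}. The entries are rounded values of the
closed formulas in the text. Each row has $\langle g\rangle-1<x$, $\omega<x(x-y)/2$ and
$N>5/4$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccccccc}
System & $b$ & $\epsilon$ & $C_1$ & $C_2$ & $y$ & $\langle g\rangle-1$ & $x$ & $\omega$
& $x(x-y)/2$ & $N$\\
\hline
$BB^*\bar K$ & 0.086 & 0.30 & 0.9216 & 0.8681 & 0.1619 & 0.2108 & 0.2131 & 0.00129 & 0.00546 & 1.30\\
$DD^*K$      & 0.204 & 0.12 & 0.8625 & 0.7779 & 0.1232 & 0.2025 & 0.2031 & 0.00620 & 0.00812 & 1.30\\
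$DDK$        & 0.210 & 0.11 & 0.8600 & 0.7743 & 0.1210 & 0.2012 & 0.2027 & 0.00658 & 0.00829 & 1.30\\
$M/m=3$      & 0.250 & 0.03 & 0.8445 & 0.7516 & 0.1010 & 0.1857 & 0.2010 & 0.00982 & 0.01005 & 1.27
\end{tabular}
\end{ruledtabular}
\end{table*}

The method gives the best possible constant in the limit of large mass ratio. Fix any
$0<\epsilon<\frac12$ and let $b\to0$. Then $C_1,C_2\to1$ and $\omega\to0$, while $y$ and
$\langle g\rangle-1$ both tend to $\sqrt E-1$. The limit of $x$ is $1/[2(1+\sqrt E)]$,
which exceeds $\sqrt E-1$ because $\epsilon<\frac12$. All three conditions thus hold for
small enough $b$. Conversely, no $\epsilon>\frac12$ is possible at any mass ratio. The
largest eigenvalue of $P_1+P_2$ is $\frac32$, so $w_1=w_2=w$ implies
$E_T\le\frac32\max w$. For a square well of growing radius, $E_B$ tends to $\max w$.

We now insert the physical masses. Let $E_{B1}$ and $E_{B2}$ be the binding energies of
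the two pairs. By the Hunziker-van Winter-Zhislin theorem~\cite{RS}, the essential
spectrum of $H$ begins at the lowest breakup threshold, $-\max E_{Bi}$. There is
therefore a three-body bound state whenever $(1+\epsilon)E_B>\max E_{Bi}$.

Heavy quark spin symmetry suggests a common shape, $w_i=c_i\,v(r)$, and we let each
strength $c_i$ be fitted separately to its own pole. The coupling $\mu(c_1+c_2)$ of the
averaged problem is a weighted mean of $2\mu_1c_1$ and $2\mu_2c_2$. The binding momentum
grows with the coupling, so for every shape $v\ge0$
\begin{equation*}
\mu E_B\ge\min_i\,\mu_iE_{Bi}.
\end{equation*}
We use the isospin-averaged masses $1867.25$, $2008.56$ and $495.64~\mathrm{MeV}$ for
$D$, $D^*$ and $K$, and the central values $2317.8$ and $2459.5~\mathrm{MeV}$ for
$D_{s0}^*$ and $D_{s1}$~\cite{PDG}. They give $E_{B1}=45.09~\mathrm{MeV}$,
$E_{B2}=44.70~\mathrm{MeV}$, $b=0.2039$ and $E_B\ge44.75~\mathrm{MeV}$. Hence
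$E_T\ge50.1~\mathrm{MeV}$, and there is an $I(J^P)=\frac12(1^-)$ state with
\begin{equation}
M_{DD^*K}\le4321.4~\mathrm{MeV}.
\end{equation}
It lies at least $5.0~\mathrm{MeV}$ below the $D^*D_{s0}^*$ threshold. For $DDK$ one has
$b=0.2098$, and there is a $\frac12(0^-)$ state with $M_{DDK}\le4180.1~\mathrm{MeV}$.
In the bottom sector $b<0.086$. If $B\bar K$ and $B^*\bar K$ are both bound by about
$42~\mathrm{MeV}$, the value used for the latter in Ref.~\cite{MWM}, the $BB^*\bar K$
separation energy is at least $12~\mathrm{MeV}$.

Further attractive interactions can only lower the three-body energy. A repulsion
between the heavy mesons, or a repulsive three-body potential, can also be controlled.
Suppose that an additional interaction is bounded above by a function $U(R)\ge0$. With
$\alpha=1-b/2$ one has $T=\alpha k^2-2b\Delta_R$. The resolvent of this operator has a
positive kernel in $\vec R$, and
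\begin{equation*}
\Delta_RF=\Big(\frac14-\frac1{2R}-\frac1{4R^2}\Big)F\le\frac F4 .
\end{equation*}
In the mixed $(\vec k,\vec R)$ representation, the isospin vector in $\Sigma$ has squared
length at most $3$. It follows that $|\Psi|^2\le3\hat\nu F^2/(\alpha Z)^2$. Since
$\int_k\hat\nu/Z^2=1$, we find
$\langle\Psi|U|\Psi\rangle\le3\alpha^{-2}\int d^3R\,UY$.

To bound the norm of $\Psi$, let $\Xi=F[\psi(r_1)e_1+\psi(r_2)e_2]$, which has
$\|\Xi\|^2\le3$. Equation~\eqref{eq:key} also holds for the convolution $\nu*Y$, whose
transform is $\hat\nu/Z$. Thus
\begin{equation*}
\langle\Xi|\Psi\rangle=2\int_k\frac{\hat\nu}Z\Big[{\cal A}+\frac{\cal X}2\Big]
\ge2\int_k\frac{\hat\nu}{Z^2}=2 ,
\end{equation*}
and $\|\Psi\|^2\ge\frac43$ by the Cauchy-Schwarz inequality. Restoring units, with
$\kappa=\sqrt{2\mu E_B}$,
\begin{equation}
E_T\ge(1+\epsilon)E_B-\frac9{4\alpha^2}\int d^3R\,U(R)\,
\frac{\kappa^2e^{-\kappa R}}{4\pi R}. \label{eq:U}
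\end{equation}
The $DD^*K$ state stays below the $D^*D_{s0}^*$ threshold for every shape $v$ as long as
this integral is smaller than $1.8~\mathrm{MeV}$.

Equations~\eqref{eq:main} and \eqref{eq:U} are guaranteed minima, and particular
potentials bind more strongly. The purely attractive Gaussians of Ref.~\cite{Wu} give
$E_T/E_B\simeq1.46$ for $DDK$, and we do not claim that the constants in
Eq.~\eqref{eq:main} are optimal at the physical masses. The proof does not cover
repulsive cores in $w_i$, nonlocal or relativistic interactions, or explicit $c\bar s$
and $D_s\eta$ components. In particular, the coupled-channel models of
Refs.~\cite{MWM,Asokan} are not special cases of Eq.~\eqref{eq:H}. A strong three-body
repulsion can also undo the binding~\cite{Pan}.

On the experimental side, the $DD^*K$ state can be sought in the $\pi D_sD^*$ and
$\pi D_s^*D$ channels~\cite{Asokan}. Should experiment or lattice QCD exclude a state
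below the mass given above, no change of the shape, range or cutoff of the common
attractive potential could account for this. One of the additional effects just listed,
or a direct repulsion exceeding the limit set by Eq.~\eqref{eq:U}, would be required.

In summary, two-body binding implies three-body binding for a kaon and two heavy mesons,
for every attractive local isoscalar potential and every mass ratio $M/m\ge3$. The ratio
of the binding energies is at least $1.12$ for $DD^*K$, $1.11$ for $DDK$ and $1.30$ for
$BB^*\bar K$, and the bound approaches the optimal value $3/2$ for very heavy mesons.
Within this class of interactions, the existence of the double heavy states predicted in
Ref.~\cite{MWM} depends neither on the BO approximation nor on the choice of a cutoff.

\begin{thebibliography}{99}
\bibitem{Guo} F.-K.~Guo, C.~Hanhart, U.-G.~Mei{\ss}ner, Q.~Wang, Q.~Zhao and B.-S.~Zou,
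Rev. Mod. Phys. {\bf 90}, 015004 (2018).
\bibitem{MWM} L.~Ma, Q.~Wang and U.-G.~Mei{\ss}ner, Chin. Phys. C {\bf 43}, 014102
(2019), arXiv:1711.06143.
\bibitem{Sanchez} M.~Sanchez Sanchez, L.-S.~Geng, J.-X.~Lu, T.~Hyodo and M.~Pavon
Valderrama, Phys. Rev. D {\bf 98}, 054001 (2018), arXiv:1707.03802.
\bibitem{Valderrama} M.~Pavon Valderrama, Phys. Rev. D {\bf 98}, 014022 (2018),
arXiv:1805.05100.
\bibitem{Martinez} A.~Mart\'inez Torres, K.~P.~Khemchandani and L.-S.~Geng, Phys. Rev. D
{\bf 99}, 076017 (2019), arXiv:1809.01059.
\bibitem{Wu} T.-W.~Wu, M.-Z.~Liu, L.-S.~Geng, E.~Hiyama and M.~Pavon Valderrama,
arXiv:1906.11995.
\bibitem{Pan} Y.-W.~Pan {\it et al.}, arXiv:2502.00438.
\bibitem{Xie} H.-P.~Xie, S.-Y.~Chen, N.~Li and W.~Chen, arXiv:2604.23298.
\bibitem{Zhang} Z.~Zhang, X.-Y.~Hu, G.~He, J.~Liu, J.-A.~Shi, B.-N.~Lu and Q.~Wang,
arXiv:2409.01325.
\bibitem{Jia} W.-H.~Jia, D.-C.~Lin, C.~Huang, W.-H.~Liang and E.~Oset, arXiv:2610.40065.
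\bibitem{Asokan} A.~Asokan, F.-K.~Guo and C.~Hanhart, arXiv:2612.39445.
\bibitem{HallPost} J.-M.~Richard, A.~Valcarce and J.~Vijande, arXiv:1910.08295.
\bibitem{Bruch} L.~W.~Bruch and K.~Sawada, Phys. Rev. Lett. {\bf 30}, 25 (1973).
\bibitem{Becker} S.~Becker, A.~Michelangeli and A.~Ottolini, arXiv:1712.10209.
\bibitem{RS} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics IV:
Analysis of Operators} (Academic Press, New York, 1978), Chap.~XIII.
\bibitem{CE} H.~Cohn and N.~Elkies, Ann. Math. {\bf 157}, 689 (2003).
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110},
030001 (2024).
\end{thebibliography}
\end{document}
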